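\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\co}{\mathscr O}
\newcommand{\ce}{\mathscr E}
\newcommand{\cf}{\mathscr F}
\newcommand{\ci}{\mathscr I}
\newcommand{\cl}{\mathscr L}
\newcommand{\cv}{\mathscr V}
\newcommand{\gr}{\mathfrak r}
\newcommand{\Con}{\mathfrak C(X^*/S)}
\newcommand{\Clog}{\mathfrak C^{\log}_Y(X/S)}
\newcommand{\Crs}{\mathfrak C^{\rm rs}_Y(X^*/S)}
\newcommand{\Rep}{\mathrm{Rep}_R(\Gamma)}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
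\newcommand{\ph}{\varphi}
\newcommand{\aro}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title[The relative Riemann--Hilbert correspondence]{A short proof of the relative Deligne--Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hai and dos Santos proved that regular-singular connections on a smooth scheme over $R=\CC[[t_1,\ldots,t_r]]/I$ with a good compactification are equivalent to representations, on finite $R$-modules, of the fundamental group of the special fibre. We give a short proof. The quasi-inverse is written down directly. The one delicate point, a bound on poles valid modulo all powers of the maximal ideal, is reduced to the indicial equation of an ordinary differential system. Meromorphic connections, the theory of exponents and Deligne's correspondence over $\CC$ are not needed.
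\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Hai and dos Santos \cite[Corollary 6.15]{HdS}, which carries Deligne's Riemann--Hilbert correspondence \cite[II.5.9]{De} over to schemes defined over a complete local $\CC$-algebra.

Let $R$ be a quotient of $\CC[[t_1,\ldots,t_r]]$ with maximal ideal $\gr$, and let $X$ be proper and smooth, with connected fibres, over $S=\Spec R$. Let $Y\subset X$ be a relative divisor with normal crossings and smooth components, and put $X^*=X\smallsetminus Y$. An integrable $S$-connection on $X^*$ is called \emph{regular-singular} if it extends to a logarithmic connection on $X$. The theorem says that monodromy is an equivalence of $R$-linear tensor categories
\[
\Phi:\left\{\begin{array}{c}\text{regular-singular}\\ \text{$S$-connections on $X^*$}\end{array}\right\}
\stackrel\sim\aro
\left\{\begin{array}{c}\text{representations of $\pi_1(X_0^{*\,\an})$}\\ \text{on finite $R$-modules}\end{array}\right\},
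\]
where $X_0^*$ is the special fibre. No flatness is required of the connections, of their logarithmic extensions, or of the representations. This is Theorem \ref{main} below.

Monodromy only sees the reductions of a connection modulo the ideals $\gr^{k+1}$, and the difficulty is to return from these to $R$. For instance, over $\CC[[t]]$ the connection $d+t\,x^{-2}dx$ on the punctured line is not trivial, although $e^{t/x}$ trivializes it modulo every $t^{k+1}$. The trouble is that the pole of this trivialization has order $k$. One has to show that, for logarithmic connections, the poles of horizontal arrows stay bounded as $k$ grows.

In \cite{HdS} this is done in several stages. Arrows are first shown to be meromorphic, by an appeal to Deligne's theory (Section 3 there). Residues and exponents are then developed over Artinian bases (Section 4). They are used to lower the order of a pole one step at a time, and to prove that the Deligne--Manin extensions are unique and hence glue (Section 5). Finally, a version of GAGA for meromorphic arrows and a limit argument give each regular-singular connection a preferred model, and further limit arguments give the equivalence (Section 6).

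We replace these stages by two steps. First we attach to each representation $V$ a logarithmic connection $\wt V$. Its local pieces glue because $\log(\varepsilon x)-\log x$ is holomorphic when $\varepsilon$ is a unit. Then we show that every map from the monodromy of an \emph{arbitrary} logarithmic connection $\ce$ to $V$ comes from an algebraic arrow. For this we only look at the images of local generators of $\ce$. However singular $\ce$ is, these images form a vector $w$ which solves a system $x\,\partial w/\partial x=B\,w$ with $B$ holomorphic. The order of $w$ is then an eigenvalue of $B$ at $x=0$, and by Nakayama's Lemma the eigenvalues can be read off modulo $\gr$. This gives meromorphy and the uniform bound together. The equivalence follows formally, and the preferred models come out as a corollary.

Section \ref{setup} fixes the setting and defines $\Phi$. It also states the three results that we quote, apart from textbook facts: algebraization of coherent sheaves on a proper scheme, the dictionary between analytic connections and local systems, and local freeness of connections over a field of characteristic zero. None of them concerns singularities of connections. Sections \ref{objects} and \ref{arrows} carry out the two steps, and Section \ref{correspondence} draws the conclusion.

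Several ingredients are borrowed. The local formula for $\wt V$ is that of Deligne and Manin \cite[II.5.4]{De}; see also \cite{Ka76,Ma}, and \cite[Lemma 8.1]{NS} for families over an Artinian base on a fixed variety. Lemma \ref{fuchs} is the classical fact that singularities of the first kind are regular \cite[Chapter 4]{CL}, and Proposition \ref{alg} uses Atiyah's description of connections as splittings \cite{At}. From \cite{HdS} we take the plan of combining GAGA and Grothendieck's existence theorem with a uniform bound on poles, the observation that eigenvalues are unchanged by reduction modulo $\gr$ (Lemma 4.6 there), and the idea of Lemma \ref{conservative} (Lemma 6.12 there). No result of \cite{HdS} is assumed. What is new here is the proof of the bound and the arrangement of the argument around Theorem \ref{bound}.

The closest later work is that of Hai, dos Santos and T\^am \cite{HdST}. They give a less technical, algebraic version of \cite{HdS} for $R(\!(x)\!)$ and for $\mathbb P^1_R\smallsetminus\{0,\infty\}$, again by way of exponents and preferred models, and they also discuss how the passage to the limit can fail. Henselian bases are treated in \cite{HdSTT}. In another direction, Fiorot, Monteiro Fernandes and Sabbah \cite{FMFS1,FMFS2} prove a correspondence for relative regular holonomic $\mathscr D$-modules on a product of complex manifolds.

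\subsection*{Notations and conventions}
\begin{enumerate}
\item $R$ is a complete noetherian local $\CC$-algebra with maximal ideal $\gr$ and residue field $\CC$. We put $S=\Spec R$, $R_k=R/\gr^{k+1}$ and $S_k=\Spec R_k$. For an $R$-module $V$ we put $V_k=V\ot_RR_k$, and likewise for $S$-schemes.
\item Connections are integrable, relative to the base, and carried by coherent sheaves. Arrows between them are horizontal.
\item $\tau\subset\CC$ is a set of representatives for $\CC/\ZZ$.
\item Results of \cite{HdS} and \cite{NS} are numbered as in the arXiv versions.
\end{enumerate}

\section{Setup}\label{setup}

Throughout, $X\to S$ is proper and smooth with connected fibres, and $Y\subset X$ is a divisor with relative normal crossings \cite[4.0]{Ka70}. Thus, locally on $X$, there are \'etale coordinates over $S$ such that $Y$ is defined by the product of some of them. We assume that $Y$ is a finite sum of relative effective divisors $Y_c$, each smooth over $S$. We write $\ci$ for the ideal of $Y$, put $X^*=X\smallsetminus Y$, and fix a section $\xi:S\to X^*$. These are the hypotheses of \cite[Corollary 6.15]{HdS}, except that the special fibres of the $Y_c$ need not be connected.

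\subsection{Analytic geometry}
The complex spaces $X_k^\an$ all have the same underlying topological space as the compact manifold $M=X_0^\an$. We regard their structure sheaves $\co_k$ as sheaves on $M$. Let $u:M^*\to M$ be the inclusion of the connected open subset $X_0^{*\,\an}$, let $o=\xi(S_0)\in M^*$, and let $\Gamma=\pi_1(M^*,o)$.

A \emph{tower} on $M$ (or on $M^*$) is a sequence of coherent $\co_k$-modules $\cf_k$, $k\ge0$, together with isomorphisms $\cf_{k+1}\ot_RR_k\simeq\cf_k$. Arrows of towers are compatible sequences of arrows. A coherent sheaf $\ce$ on $X$ (or on $X^*$) gives the tower
\[
\ce_k:=(\ce|_{X_k})^\an .
\]
GAGA \cite[XII, 4.4]{SGA1} and Grothendieck's existence theorem \cite[5.1.4]{EGA3} combine into one statement.

\begin{thm}[Serre, Grothendieck]\label{gaga}
The functor $\ce\mapsto(\ce_k)$ is an equivalence from coherent $\co_X$-modules to towers on $M$. \qed
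\end{thm}

We shall use algebraic coordinates, since these serve for all $k$ at once.

\begin{dfn}\label{chart}
A \emph{chart} centred at $p\in M$ consists of an affine open neighbourhood $U\subset X$ of $p$, \'etale coordinates $x_1,\ldots,x_n\in\co(U)$ over $S$ vanishing at $p$, and a relatively compact open neighbourhood $D$ of $p$ in $U_0^\an$, such that:
\begin{enumerate}
\item $(x_1,\ldots,x_n)$ identifies $D$ with a polydisk about the origin;
\item for some $m\ge0$, the functions $x_1,\ldots,x_m$ are equations on $U$ of the $Y_c$ passing through $p$, and the other $Y_c$ do not meet $U$.
\end{enumerate}
We denote the chart simply by $D$, and put $D^*=D\cap M^*$.
\end{dfn}

Each $p$ is the centre of arbitrarily small charts. Indeed, let $x_1,\ldots,x_m$ be local equations of the $Y_c$ through $p$. In the factorial ring $\co_{X_0,p}$ they are prime, as the $Y_c$ are smooth. Their product is a unit times a product of distinct members of a regular system of parameters, as $Y$ has normal crossings. By unique factorization their differentials are independent at $p$, so they can be completed to \'etale coordinates.

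An \'etale morphism is a local analytic isomorphism. Hence the coordinates of a chart give identifications, compatible as $k$ varies,
\begin{equation}\label{trivial}
\co_k|_D=\co_D\ot_\CC R_k .
\end{equation}
For a finite $R_k$-module $W$, the sections of $\co_k\ot_{R_k}W$ over open subsets of $D$ thus become holomorphic functions with values in the finite dimensional complex vector space $W$.

\subsection{Connections}
Let $\Omega=\Omega^1_{X/S}(\log Y)$. On a chart it has the basis $dx_j/x_j$ ($j\le m$), $dx_j$ ($j>m$). We write $\Clog$ for the category of logarithmic connections $\nabla:\ce\to\ce\ot\Omega$ on $X$, and $\Con$ for the category of connections on $X^*$. Logarithmic connections on $(M,\co_k)$ are defined in the same way with $\Omega_k$. A tower of connections is a tower whose structural isomorphisms are horizontal.

\begin{dfn}
The category $\Crs$ of \emph{regular-singular} connections is the full subcategory of $\Con$ formed by the objects isomorphic to $\ce|_{X^*}$ for some $\ce\in\Clog$. Such an $\ce$ is called a \emph{logarithmic model}.
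\end{dfn}

Tensor products of logarithmic connections are logarithmic connections, so $\Crs$ is a tensor subcategory. Also, $d$ is a logarithmic connection on each power $\ci^N$, and $(\ci^N\ot\ce)|_{X^*}=\ce|_{X^*}$.

\begin{prp}\label{alg}
The functor $\ce\mapsto(\ce_k)$ is an equivalence from $\Clog$ to towers of logarithmic connections on $M$.
\end{prp}

\begin{proof}
For a coherent $\ce$, let $J(\ce)=\ce\oplus(\ce\ot\Omega)$ with the module structure $a(e,\eta)=(ae,\,a\eta+e\ot da)$. This is an extension of $\ce$ by $\ce\ot\Omega$, so it is coherent, and the natural map $J(\ce)_k\to J(\ce_k)$ is an isomorphism by the five lemma. A map $\nabla:\ce\to\ce\ot\Omega$ satisfies the Leibniz rule exactly when $e\mapsto(e,\nabla e)$ is an $\co_X$-linear section of $J(\ce)\to\ce$. The curvature of $\nabla$ is $\co_X$-linear, and so is $\nabla\ph-(\ph\ot1)\nabla$ for an $\co_X$-linear map $\ph$ between connections. All the data and conditions are therefore expressed by linear maps of coherent sheaves, and Theorem \ref{gaga} applies.
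\end{proof}

\subsection{Monodromy}
In view of \eqref{trivial}, the next statement is the usual Cauchy--Frobenius theorem with an action of $R_k$ carried along.

\begin{thm}[{\cite[I.2.23]{De}}]\label{frobenius}
The functor $\mathbb L\mapsto(\co_k\ot_{R_k}\mathbb L,\,d\ot1)$ is an equivalence from locally constant sheaves of finite $R_k$-modules on $M^*$ to connections on $(M^*,\co_k)$. \qed
\end{thm}

Let $\Rep$ be the category of representations of $\Gamma$ on finite $R$-modules. For $V\in\Rep$, let $\VV_k$ be the locally constant sheaf on $M^*$ attached to $V_k$, and put $\cv_k=\co_k\ot_{R_k}\VV_k$. As $R$ is complete, a finite $R$-module amounts to a compatible sequence of finite $R_k$-modules. So by Theorem \ref{frobenius}, $V\mapsto(\cv_k)$ is an $R$-linear tensor equivalence from $\Rep$ to towers of connections on $M^*$.

For $E\in\Con$, let $\Phi(E)$ be the representation corresponding to the tower $(E_k)$. This defines an $R$-linear tensor functor
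\[
\Phi:\Con\aro\Rep .
\]
The pull-back of $\cv_k$ along $\xi|_{S_k}$ is $V_k$. Hence the $R$-module underlying $\Phi(E)$ is $\varprojlim_k(\xi^*E)_k=\xi^*E$.

\begin{lem}\label{conservative}
The functor $\Phi$ is faithful and reflects isomorphisms.
\end{lem}

\begin{proof}
We first show that a connection $G\in\Con$ with stalk $G_o=0$ is zero. We have $\xi^*G=0$, because $\xi$ factors through $\Spec\co_{X,o}$. On a smooth scheme over a field of characteristic zero, a coherent sheaf with a connection is locally free \cite[Proposition 8.8]{Ka70}. The fibres of $X^*\to S$ are connected, being open in the irreducible fibres of $X$, and each meets $\xi(S)$. So $G$ restricts to zero on every fibre, and $G=0$ by Nakayama's Lemma.

Next, for any coherent $E$ the map $E_o\to\prod_k(E_k)_o$ is injective, by Krull's intersection theorem and the faithful flatness of $\co_{X_k,o}\to\co_{k,o}$.

Now let $\ph$ be an arrow of $\Con$. If $\Phi(\ph)=0$, then every $\ph_k$ is zero, so $\ph$ is zero on the stalk at $o$, and $\mathrm{Im}\,\ph=0$. If $\Phi(\ph)$ is invertible, so is every $\ph_k$. On the stalk at $o$, the map $\ph$ is then injective by the previous paragraph and surjective by Nakayama's Lemma. Hence $\mathrm{Ker}\,\ph$ and $\mathrm{Coker}\,\ph$ vanish.
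\end{proof}

\section{Extending connections}\label{objects}

The aim of this section is the following form of the Deligne--Manin extension.

\begin{thm}\label{extension}
For each $V\in\Rep$ there is $\wt V\in\Clog$ with $\Phi(\wt V|_{X^*})\simeq V$ and the following property. On each chart $D$ there are isomorphisms
\begin{equation}\label{normal}
\wt V_k|_D\simeq\Bigl(\co_k|_D\ot_{R_k}V_k,\ d+\sum_{j=1}^mT_{j,k}\,\frac{dx_j}{x_j}\Bigr),
\end{equation}
compatible as $k$ varies, where $T_{j,k}\in\End_{R_k}(V_k)$ has its eigenvalues in $\tau$ and is the reduction of $T_{j,k+1}$.
\end{thm}

We use the logarithm $g\mapsto L(g)$ of Lemma \ref{logarithm}. Also, let $T$ be an endomorphism of a finite $R_k$-module $W$ and let $\ell$ be a section of $\co_k$, that is, a holomorphic map to $\CC$. We write $e^{\ell T}$ for the automorphism of $\co_k\ot_{R_k}W$ obtained by pulling back the entire function $z\mapsto e^{zT}$ along $\ell$. This does not depend on any chart.

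\subsection{The local case}
Fix $k$, a chart $D$ and a point $b\in D^*$, and let $W$ be the stalk of $\VV_k$ at $b$. The winding numbers of $x_1,\ldots,x_m$ identify $\pi_1(D^*,b)$ with $\ZZ^m$. Let $\gamma_1,\ldots,\gamma_m$ be the standard basis, and let $g_j$ be the automorphism of $W$ given by continuation along $\gamma_j$. Put $T_j=L(g_j^{-1})$. By Lemma \ref{logarithm}, the $T_j$ are $R_k$-linear and commute with the $g_i$ and with one another.

Choose branches of $\log x_j$ near $b$, and put
\[
x^T=\prod_{j=1}^me^{(\log x_j)T_j}.
\]
Continuation along $\gamma_j$ multiplies $x^T$ by $e^{2\pi\ii T_j}=g_j^{-1}$ and sends $v\in W$ to $g_jv$. Hence the germ $x^Tv$ extends to a single-valued section of $\cv_k$ on $D^*$. Since every branch of $x^T$ is invertible, we obtain an isomorphism
\[
\sigma_D:\co_k|_{D^*}\ot_{R_k}W\stackrel\sim\aro\cv_k|_{D^*},\qquad 1\ot v\longmapsto x^Tv .
\]
It is horizontal for the connection $d+\sum_jT_j\,dx_j/x_j$ on its source.

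By \eqref{trivial} and the identity theorem, $\sigma_D$ embeds $\co_k|_D\ot_{R_k}W$ in $(u_*\cv_k)|_D$. Let $\cl_D$ be the image. Changing the branches, or moving $b$ along a path, only composes $\sigma_D$ with a constant isomorphism of stalks. So $\cl_D$ depends only on the chart.

\subsection{The global case}

\begin{lem}\label{glue}
If $D'\subset D$ are charts, then $\cl_D|_{D'}=\cl_{D'}$.
\end{lem}

\begin{proof}
Mark the data of $D'$ with primes, and use the same point $b\in D'^*$ for both charts. Every $Y_c$ through the centre of $D'$ meets $D$. So, after renumbering $x_1,\ldots,x_m$, there are units $\varepsilon_j\in\co_k(D')$ with
\[
x_j=\varepsilon_jx_j'\quad(j\le m'),\qquad x_j=\varepsilon_j\quad(m'<j\le m).
\]
As $D'$ is simply connected, $\varepsilon_j=e^{\ell_j}$ for some $\ell_j\in\co_k(D')$. In particular $\varepsilon_j$ has winding number zero along every loop in $D'$. Thus, for $j\le m'$, the loop $\gamma'_j$ maps to $\gamma_j$, and $T_j'=T_j$. Taking $\log x_j=\ell_j+\log x_j'$ for $j\le m'$ and $\log x_j=\ell_j$ for $m'<j\le m$, we find
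\[
x^T=(x')^{T'}G,\qquad G=\prod_{j=1}^me^{\ell_jT_j}.
\]
Therefore $\sigma_D=\sigma_{D'}\circ G$ near $b$, and hence on the connected set $D'^*$. But $G$ is an automorphism of $\co_k\ot_{R_k}W$ over the whole of $D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Charts form a basis of the topology of $M$. By Lemma \ref{glue}, the $\cl_D$ are thus the restrictions of a single subsheaf $\cl_k\subset u_*\cv_k$. The isomorphisms $\sigma_D$ show that $\cl_k$ is coherent, that it restricts to $\cv_k$ on $M^*$, and that the connection of $\cv_k$ extends to a logarithmic connection on it.

For a given chart, use for all $k$ the same point $b$, the same branches, and the same path from $o$ to $b$ to identify $W$ with $V_k$. Write $T_{j,k}$ for the resulting $T_j$. By Lemma \ref{logarithm}, the reduction $V_{k+1}\to V_k$ intertwines $T_{j,k+1}$ and $T_{j,k}$. Hence $\cv_{k+1}\to\cv_k$ sends $\cl_{k+1}$ to $\cl_k$, and on $D$ this map is just the reduction $\co_D\ot_\CC V_{k+1}\to\co_D\ot_\CC V_k$. So $(\cl_k)$ is a tower of logarithmic connections extending $(\cv_k)$, and Proposition \ref{alg} provides $\wt V$.
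\end{proof}

From now on we identify $\wt V_k$ with the subsheaf $\cl_k$ of $u_*\cv_k$, and $\Phi(\wt V|_{X^*})$ with $V$.

\subsection{The logarithm of a matrix}

\begin{lem}\label{logarithm}
One can attach to each automorphism $g$ of a finite dimensional complex vector space an endomorphism $L(g)$, with eigenvalues in $\tau$ and $e^{2\pi\ii L(g)}=g$, so that $hg=g'h$ implies $hL(g)=L(g')h$ for every linear map $h$.
\end{lem}

\begin{proof}
On the generalized eigenspace of $g$ for the eigenvalue $e^{2\pi\ii t}$, where $t\in\tau$, define $L(g)$ as the finite sum
\[
t+\frac1{2\pi\ii}\sum_{s\ge1}\frac{(-1)^{s-1}}s\bigl(e^{-2\pi\ii t}g-1\bigr)^s .
\]
A map $h$ as in the statement respects generalized eigenspaces and intertwines these sums.
\end{proof}

\section{Extending arrows}\label{arrows}

\subsection{The bound on the poles}
Note that nothing is assumed about the sheaf $\ce$ below, beyond coherence.

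\begin{thm}\label{bound}
Let $\ce\in\Clog$ and $V\in\Rep$. There is an integer $N\ge0$ such that every arrow $\alpha:\Phi(\ce|_{X^*})\to V$ has the form $\Phi(\psi|_{X^*})$ for an arrow $\psi:\ci^N\ot\ce\to\wt V$ of $\Clog$.
\end{thm}

\begin{proof}
The arrow $\alpha$ amounts to compatible horizontal maps $\ph_k:\ce_k|_{M^*}\to\cv_k$.

Fix a chart $D$, with affine open set $U$, and put $\vartheta_j=x_j\,\partial/\partial x_j$ for $j\le m$. Let $\mathbf e=(e_1,\ldots,e_q)$ be a column of generators of $\ce(U)$. Since $\ce$ is logarithmic, we can choose matrices $A_j\in\mathrm M_q(\co(U))$ with
\[
\nabla_{\vartheta_j}\mathbf e=A_j\mathbf e .
\]
By \eqref{trivial}, $A_j$ gives holomorphic functions $A_{j,k}:D\to\mathrm M_q(R_k)$. By \eqref{normal}, $w_k=\ph_k(\mathbf e)$ is a holomorphic function $D^*\to V_k^{\oplus q}$. As $\ph_k$ is linear and horizontal,
\begin{equation}\label{system}
\vartheta_jw_k=B_{j,k}\,w_k,\qquad\text{where }B_{j,k}=A_{j,k}-T_{j,k},
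\end{equation}
and $T_{j,k}$ acts on each entry of $w_k$. The function $B_{j,k}$ is holomorphic on all of $D$, takes values in $\End_{R_k}(V_k^{\oplus q})$, and reduces to $B_{j,0}$ modulo $\gr$.

Because $D$ is relatively compact in $U_0^\an$, there is an integer $N\ge0$ such that all eigenvalues of all $B_{j,0}(z)$, $z\in D$, have modulus at most $N$. The same $N$ works for every $B_{j,k}(z)$. Indeed, if $|\lambda|>N$, then $B_{j,k}(z)-\lambda$ is surjective modulo $\gr$, hence surjective by Nakayama's Lemma, hence bijective.

Now fix all the variables except $x_j$, and apply Lemma \ref{fuchs} below to \eqref{system}. It shows that the Laurent expansion of $w_k$ on $D^*$ contains no power of $x_j$ with exponent less than $-N$. This holds for each $j\le m$, so
\begin{equation}\label{holomorphic}
(x_1\cdots x_m)^Nw_k\ \text{ is holomorphic on $D$, for every $k$.}
\end{equation}

Finitely many charts cover $M$, and we take for $N$ the largest of their bounds. Restricting to $M^*$ and applying $\ph_k$ defines compatible horizontal maps $(\ci^N\ot\ce)_k\to u_*\cv_k$. On $D$ their source is generated by the sections $(x_1\cdots x_m)^N\ot e_a$, so by \eqref{holomorphic} they land in $\wt V_k$. Proposition \ref{alg} turns them into the required $\psi$.
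\end{proof}

\subsection{Singularities of the first kind}

\begin{lem}\label{fuchs}
Let $W$ be a finite dimensional complex vector space, $\Delta$ a disk about $0$, and $B:\Delta\to\End_\CC(W)$ a holomorphic function. Let $w:\Delta\smallsetminus\{0\}\to W$ be a non-zero holomorphic solution of $z\,w'=Bw$. Then $w$ is meromorphic at $0$, and its order there is an eigenvalue of $B(0)$.
\end{lem}

\begin{proof}
Choose a norm on $W$, a closed disk $|z|\le\rho$ inside $\Delta$, and a bound $c$ for $\|B\|$ on this disk. For $|z_0|=\rho$ and $s\ge0$, the function $y(s)=w(e^{-s}z_0)$ satisfies $\|y'\|\le c\|y\|$. Gronwall's inequality gives $\|y(s)\|\le e^{cs}\|y(0)\|$. Thus $w(z)=O(|z|^{-c})$, and $w$ is meromorphic. Write $w=vz^\nu+O(z^{\nu+1})$ with $v\ne0$. The coefficient of $z^\nu$ in the equation reads $\nu v=B(0)v$.
\end{proof}

\section{The relative Deligne--Riemann--Hilbert correspondence}\label{correspondence}

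\begin{thm}[Hai--dos Santos]\label{main}
Under the hypotheses of Section \ref{setup}, the functor $\xi^*$ from $\Crs$ to finite $R$-modules factors through an equivalence of $R$-linear tensor categories
\[
\Phi:\Crs\stackrel\sim\aro\Rep .
\]
\end{thm}

\begin{proof}
We know that $\Phi$ is an $R$-linear tensor functor lifting $\xi^*$. It is faithful by Lemma \ref{conservative} and essentially surjective by Theorem \ref{extension}. By Theorem \ref{bound}, the map
\begin{equation}\label{hom}
\Hom(E,\wt V|_{X^*})\aro\Hom_\Gamma(\Phi(E),V)
\end{equation}
is surjective for every $E\in\Crs$ and every $V\in\Rep$. In particular, taking $V=\Phi(E)$, the identity of $V$ lifts to an arrow $E\to\wt V|_{X^*}$. This arrow is an isomorphism by Lemma \ref{conservative}. So every object of $\Crs$ is isomorphic to some $\wt V|_{X^*}$, and the surjectivity of \eqref{hom} says that $\Phi$ is full.
\end{proof}

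The proof also shows that $\wt{\Phi(E)}$ is a logarithmic model of $E$. We thus recover \cite[Theorem 6.11]{HdS}.

\begin{cor}
Every $E\in\Crs$ has a logarithmic model $\ce$ such that each $\ce_k$ is locally the pull-back of a finite $R_k$-module, with residues whose eigenvalues lie in $\tau$. \qed
\end{cor}

\begin{thebibliography}{HdSTT}

\bibitem[At]{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[CL]{CL} E. A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[EGA3]{EGA3} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

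\bibitem[FMFS1]{FMFS1} L. Fiorot, T. Monteiro Fernandes and C. Sabbah, \emph{Relative regular Riemann--Hilbert correspondence}, Proc. Lond. Math. Soc. (3) \textbf{122} (2021), 434--457.

\bibitem[FMFS2]{FMFS2} L. Fiorot, T. Monteiro Fernandes and C. Sabbah, \emph{Relative regular Riemann--Hilbert correspondence II}, Compos. Math. \textbf{159} (2023), 1413--1465.

\bibitem[HdS]{HdS} P. H. Hai and J. P. dos Santos, \emph{Regular-singular connections on relative complex schemes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1327--1366; arXiv:2002.06629.

\bibitem[HdST]{HdST} P. H. Hai, J. P. dos Santos and P. T. T\^am, \emph{Algebraic theory of formal regular-singular connections with parameters}, arXiv:2107.06474.

\bibitem[HdSTT]{HdSTT} P. H. Hai, J. P. dos Santos, P. T. T\^am and D. V. Thinh, \emph{Prolongation of regular singular connections on punctured affine line over a Henselian ring}, arXiv:2208.00871.

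\bibitem[Ka70]{Ka70} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Ka76]{Ka76} N. M. Katz, \emph{An overview of Deligne's work on Hilbert's twenty-first problem}, Proc. Sympos. Pure Math. 28, Amer. Math. Soc., 1976, 537--557.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Regular connections, after Deligne}, in: A. Borel et al., Algebraic $D$-modules, Academic Press, 1987, 151--172.

\bibitem[NS]{NS} N. Nitsure and C. Sabbah, \emph{Moduli of pre-$\mathscr D$-modules, perverse sheaves and the Riemann--Hilbert morphism I}, Math. Ann. \textbf{306} (1996), 47--73; arXiv:alg-geom/9503021.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}

\end{document}
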